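\documentclass[12pt]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\begin{document}

\title{Coinvariants for Affine Lie Algebras at Colliding Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every simple Lie algebra $\g$ we construct subalgebras of $\g[t]$
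that depend on a configuration of points. We prove that the coinvariants
of every integrable module, at every level, form a vector bundle over the
whole configuration space, diagonals included. Its rank is given by the
Verlinde rule. For the vacuum module we find a fermionic formula for the
$q$-analogue of this rank. For $sl_2$ our subalgebras include the two
standard families. We also give new counterexamples, among them $E_6$ and
$E_7$, for the direct generalizations of those families.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is what happens to the coinvariants of an
integrable module over an affine Lie algebra when the marked points collide.

Let $\g=\n_-\oplus\h\oplus\n_+$ be a complex simple Lie algebra. Place an
integrable module $L_\lambda$ of level $k\ge1$ at the infinite point of the
Riemann sphere. Write $L_\lambda[\fa]$ for its coinvariants with respect to
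a subalgebra $\fa\subset\g[t]$. A polynomial $H=(t-z_1)\cdots(t-z_n)$
determines two standard subalgebras,
$$\g(z)=\g\otimes H\C[t],\qquad \g_\n(z)=\n_+[t]+\g(z).$$
For distinct points their coinvariants are assembled from spaces of
conformal blocks (see \cite{FKLMM1,FLT}):
\begin{align}
L_\lambda[\g_\n(z)]&\cong\bigoplus_{\lambda_1,\dots,\lambda_n}
 \langle\lambda_1,\dots,\lambda_n\,|\,\lambda\rangle,\label{eq:dec1}\\
L_\lambda[\g(z)]&\cong\bigoplus_{\lambda_1,\dots,\lambda_n}
 V_{\lambda_1}^*\otimes\dots\otimes V_{\lambda_n}^*\otimes
 \langle\lambda_1,\dots,\lambda_n\,|\,\lambda\rangle.\label{eq:dec2}
\end{align}
The $\lambda_i$ run over the integrable weights of level $k$. A summand
of \eqref{eq:dec1} has weight $\sum\lambda_i$, and in \eqref{eq:dec2} the
algebra $\g[t]$ acts by evaluation at the $z_i$. So the dimensions are
computed in the Verlinde algebra. The left-hand sides remain defined when
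points coincide.

Feigin, Loktev and Tipunin \cite{FLT} ask two questions about such spaces.
The first is whether the dimension stays the same on the diagonals. It does
for $sl_2$ \cite{FKLMM1,FKLMM2}, and \cite{FLT} proves the analogous
statement for lattice vertex algebras of rank one. For $\g(z)$, two points
and the vacuum module, one is comparing Zhu's algebra with the
$C_2$-algebra. Their dimensions agree for $sl_n$ and $sp_{2n}$
\cite{FFL,FLi} and differ for $E_8$ at level one \cite{GG}.

The second question concerns the filtration of the coinvariants by energy.
Its Hilbert polynomial is a $q$-analogue of a Verlinde number \cite{FL},
and one wants a fermionic formula for it, that is, a sum of products of
$q$-binomial coefficients without signs. Such formulas were found for
$sl_2$ in \cite{FKLMM2,FJKLM2} and for lattices of rank one in \cite{FLT}.

As noted in \cite{FLT}, for other vertex algebras the choice of subalgebras
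is itself part of the problem. The example of $E_8$ shows that this is so
for affine algebras too. We give a choice that works for all simple Lie
algebras. The idea is to impose conditions along the simple roots only.
Attach to each simple root $\alpha_a$ a monic polynomial $H_a$ and integers
$s_a^\pm\ge0$ with $s_a^++s_a^-\ge1$. Let $\fa(z)$ be the subalgebra
\emph{generated} by
\begin{equation}\label{eq:gens}
e_a\otimes H_a^{s_a^+}\C[t],\qquad h_a\otimes H_a\C[t],\qquad
f_a\otimes H_a^{s_a^-}\C[t],
\end{equation}
where $z$ is the collection of roots of the $H_a$. For $sl_2$ the exponents
$(0,1)$ and $(1,1)$ give $\g_\n(z)$ and $\g(z)$.

Our main result, Theorem~\ref{thm:dim}, says that for all $\g$, $k$,
$\lambda$ and $s_a^\pm$ the dimension of $L_\lambda[\fa(z)]$ is independent
of $z$. So is the Hilbert polynomial. A spectral flow reduces the general
case to $s_a^+=0$, and then Theorem~\ref{thm:char} gives a fermionic formula
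for the vacuum module. The same recipe works for even lattices of any rank
(Corollary~\ref{cor:lattice}).

In rank greater than one, $\fa(z)$ is not one of the two standard
subalgebras. For those we prove only negative results
(Proposition~\ref{prop:neg}). The dimension jumps for $\g(z)$ in types $E_6$
and $E_7$, and for $\g_\n(z)$ in every type other than $A$ and $C$. We do
not decide the remaining cases for them.

The proof degenerates $\fa(z)$-coinvariants to coinvariants with insertions
of Kirillov--Reshetikhin modules. We rely on Naoi's presentation of fusion
products of these modules \cite{N} and on the multiplicity formula of
Di~Francesco and Kedem \cite{DK}. The filtration of correlation functions by
strings is due to Feigin and Stoyanovsky \cite{FS}, and it was adapted to
these fusion products by Ardonne and Kedem \cite{AK}. The description of
conformal blocks by vanishing on diagonals goes back to \cite{FSV}. The sum
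in Proposition~\ref{prop:vac} is the level-restricted fermionic form of
\cite{HKOTY}. For $sl_2$, its relation to coinvariants and character
formulas of the shape of Theorem~\ref{thm:char} are in \cite{FJKLM1,FJKLM2}.
The step that passes from modules to subalgebras is
Proposition~\ref{prop:gcd}, a division property of Drinfeld polynomials.

Here is the plan. Sec.~\ref{sec:mod} fixes notation and introduces families
of $\g[t]$-modules. Sec.~\ref{sec:ver} contains the Verlinde rule for
distinct points and the counterexamples. Sec.~\ref{sec:corr}
and~\ref{sec:comb} are independent of each other, apart from one elementary
lemma. The first treats correlation functions and the second Drinfeld
polynomials. They are combined in Sec.~\ref{sec:main}.

We write $[n]_q=(1-q^n)/(1-q)$. The $q$-binomial coefficient $\qbin nm$ is
zero unless $n\ge m\ge0$.

\section{Affine Lie algebras and current modules}\label{sec:mod}

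\subsection{}
Let $\alpha_a$, $\omega_a$ and $e_a,h_a,f_a$ $(a\in I)$ be the simple roots,
fundamental weights and Chevalley generators. Put $C_{ab}=\alpha_b(h_a)$.
Normalize the invariant form by $(\theta,\theta)=2$, where $\theta$ is the
highest root, and put $\tau_a=2/(\alpha_a,\alpha_a)$. Let $P_k$ be the set
of dominant weights with $(\lambda,\theta)\le k$. The classes $[\lambda]$,
$\lambda\in P_k$, form the basis of the Verlinde algebra.

By $L_\lambda$ we mean the restricted dual of the integrable highest weight
module of level $k$. It is a \emph{right} module over
$\widehat\g=\g((t^{-1}))\oplus\C K$. It is graded by energy: the top has
degree $0$, and $\g\otimes t^l$ raises the degree by $l$. For a left
$\g[t]$-module $W$ and a subalgebra $\fa\subset\g[t]$ put
$$L_\lambda[W]=L_\lambda\otimes_{U(\g[t])}W,\qquad
L_\lambda[\fa]=L_\lambda/L_\lambda\fa .$$
The space $L_\lambda[t^R\g[t]]$ is finite-dimensional for each $R$
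(see \cite{FJKLM1}). We use the currents
$$f_a(x)=\sum_{l\in\Z}(f_a\otimes t^l)x^{-l-1}=f_a^+(x)+f_a^-(x),$$
where $f_a^+$ collects the terms with $l\ge0$. On $L_\lambda$ one has
$f_a(x)^{\tau_ak+1}=0$.

We often use \emph{semicontinuity} in the following form. Suppose that a
graded $\C[z]$-module is bounded below and has a finite-dimensional fibre at
$z=0$. Then it is finitely generated. The dimension of its fibre is largest
at $z=0$ and smallest at generic $z$. If these two agree, the module is free.

\subsection{}\label{ss:KR}
Fix a finite list of pairs $(a_j,l_j)\in I\times\Z_{\ge0}$ and points $z_j$.
Put
$$\mu=\sum_jl_j\omega_{a_j},\qquad
P_{a,r}(x)=\prod_{j:\,a_j=a}(x-z_j)^{\min(r,l_j)},\qquad
\rho_{a,r}=\deg P_{a,r}.$$
Let $W(z)$ be the $\g[t]$-module generated by a vector $v$ with relations
\begin{equation}\label{eq:KR}
\begin{gathered}
\n_+[t]v=0,\qquad
(h\otimes p)v=\sum_jl_j\,\omega_{a_j}(h)\,p(z_j)\,v\quad(h\in\h,\ p\in\C[t]),\\
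P_{a,r}(x)f_a^+(x)^rv\ \text{ is a polynomial in $x$}\qquad(a\in I,\ r\ge1).
\end{gathered}
\end{equation}

Write $\mu=\sum\beta_a\alpha_a$. A \emph{configuration} $\nu$ consists of a
partition of $\beta_a$ for each $a$. There are none unless all $\beta_a$ are
nonnegative integers. The parts of the $a$-th partition are called
\emph{strings of colour $a$}. Let $m_{a,r}$ be the number of those of
length $r$. Put
\begin{gather}
B_{a,r;\,b,s}=(\alpha_a,\alpha_b)\min(\tau_br,\tau_as),\qquad
B(\nu)=\frac12\sum_{a,r,b,s}B_{a,r;\,b,s}\,m_{a,r}m_{b,s},\label{eq:B}\\
p_{a,r}=\rho_{a,r}-\sum_{b,s}B_{a,r;\,b,s}\,m_{b,s},\qquad
M_\nu(q)=q^{B(\nu)}\prod_{a,r}\qbin{p_{a,r}+m_{a,r}}{m_{a,r}}.\notag
\end{gather}
Thus $B_{a,r;\,a,s}=2\min(r,s)$, and
$-B_{a,r;\,b,s}=\min(-C_{ba}r,-C_{ab}s)$ for $a\ne b$.

We quote two results. Let $W_j$ be the graded Kirillov--Reshetikhin module
with highest weight $l_j\omega_{a_j}$.

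\begin{Thm}\label{thm:known}
{\rm(i) \cite[Theorem B]{N}.} The module $W(0)$ is the fusion product of the
$W_j$. In particular it is isomorphic to $\bigotimes W_j$ as a $\g$-module.

{\rm(ii) \cite{DK}.} The multiplicity of the trivial $\g$-module in
$\bigotimes W_j$ is $\sum_\nu M_\nu(1)$.
\end{Thm}

\begin{Lemma}\label{lem:flatW}
For every $z$ we have $W(z)\cong\bigotimes W_j$ as $\g$-modules. If the list
is divided into two lists having no point in common, then
$W(z)\cong W'(z')\otimes W''(z'')$ as $\g[t]$-modules.
\end{Lemma}
\begin{proof}
The vector $v'\otimes v''$ satisfies \eqref{eq:KR}. This follows from the
binomial formula, since $P_{a,i}$ divides $P_{a,r}$ for $i\le r$. The two
factors are annihilated by $\g\otimes\C[t]$ times coprime polynomials, so
$v'\otimes v''$ is cyclic. Hence $W(z)$ maps onto the tensor product. For
distinct points this gives $\dim W(z)\ge\prod\dim W_j=\dim W(0)$. By
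semicontinuity the family is free, and both statements follow.
\end{proof}

\section{Coinvariants and Verlinde rules}\label{sec:ver}

\subsection{}
Let $W$ be a cyclic graded $\g[t]$-module annihilated by $t^R\g[t]$ for some
$R$. Define its class in the Verlinde algebra by
$$[W]=\sum_{\kappa\in P_k}\dim L_\kappa[W]\cdot[\kappa].$$
Write $W^{z}$ for its pull-back under $t\mapsto t+z$. The Verlinde rule for
distinct points has the following form.

\begin{Thm}[{\cite[Sec.~2]{FJKLM1}}]\label{thm:fact}
For such modules $W_1,\dots,W_n$ and pairwise distinct points $z_i$, the
dimension of $L_\lambda[W_1^{z_1}\otimes\dots\otimes W_n^{z_n}]$ is the
coefficient of $[\lambda]$ in $[W_1]\cdots[W_n]$.
\end{Thm}

\subsection{}
Fix the exponents $s_a^\pm$ and put $s_a=s_a^++s_a^-\ge1$. Fix integers
$n_a\ge0$. For $z=(z_{a,i})_{a\in I,\,1\le i\le n_a}$ put
$H_a=\prod_i(t-z_{a,i})$. The subalgebra generated by \eqref{eq:gens} is
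$$\fa(z)=\bigoplus_a h_a\otimes H_a\C[t]\ \oplus
\bigoplus_{\alpha>0}\ \bigoplus_{\pm}\ \g_{\pm\alpha}\otimes
\prod_aH_a^{\,s_a^\pm c_a(\alpha)}\,\C[t],$$
where $\alpha=\sum c_a(\alpha)\alpha_a$. Indeed, this space is closed under
the bracket, and each root space is obtained from the simple ones by
commutators.

Let $\fa_a$ be the \emph{elementary} subalgebra with $H_a=t$ and $H_b=1$ for
$b\neq a$. Put $[\fa_a]=\sum_\kappa\dim L_\kappa[\fa_a]\cdot[\kappa]$. For
distinct points, the module $U(\g[t])/U(\g[t])\fa(z)$ is the tensor product
of the shifted elementary ones, by the Chinese remainder theorem. So
Theorem~\ref{thm:fact} gives
\begin{equation}\label{eq:ver}
\sum_\lambda\dim L_\lambda[\fa(z)]\cdot[\lambda]=\prod_a[\fa_a]^{n_a}
\end{equation}
for pairwise distinct $z_{a,i}$. We want to prove \eqref{eq:ver} for all $z$.

\begin{Lemma}\label{lem:flow}
Let $\fa'(z)$ be the subalgebra with exponents $(0,s_a)$. There is a weight
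$\lambda'\in P_k$, independent of $z$, such that
$L_\lambda[\fa(z)]\cong L_{\lambda'}[\fa'(z)]$.
\end{Lemma}
\begin{proof}
Conjugate $\widehat\g$ by the loop $\prod_aH_a^{-s_a^+\omega_a^\vee}$. This
multiplies $\g_\alpha$ by $\prod_a H_a^{-s_a^+c_a(\alpha)}$. It changes
$h_a\otimes p$ by a multiple of $\operatorname{res}(p\,dH_a/H_a)K$, which
vanishes for $p\in H_a\C[t]$. Hence it carries $\fa(z)$ to $\fa'(z)$.

Now $H_a=t^{n_a}(1+O(t^{-1}))$. The powers of $t$ give a spectral flow,
which permutes the integrable modules. The remaining factor is the
exponential of an element of $t^{-1}\h[[t^{-1}]]$. It acts on every
$L_\lambda$, so it does not change the isomorphism class.
\end{proof}

\subsection{}
The next statement shows that the standard subalgebras cannot be used in
general. We number the nodes as in Bourbaki.

\begin{Prop}\label{prop:neg}
In each of the following cases there is a $\lambda$ for which the dimension
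of the coinvariants at $z=0$ exceeds the dimension at distinct points.
\begin{enumerate}
\item[(i)] The subalgebra is $\g_\n(z)$, and $n=(\omega_b,\theta)$ does not
divide $k$ for some $b$. At level one this covers all $\g$ not of type $A$
or $C$.
\item[(ii)] The subalgebra is $\g(z)$, $\g=E_7$, $k=1$ and $n=2$.
\item[(iii)] The subalgebra is $\g(z)$, $\g=E_6$, $k=1$ and $n=3$.
\end{enumerate}
\end{Prop}
\begin{proof}
By semicontinuity it is enough to find a jump in one weight space. Every
integral weight $\mu$ is the finite weight of an extremal vector in some
integrable highest weight module of level $k$. This vector is annihilated by
$t\h[t]$, and by $\g_\alpha\otimes t^l$ whenever $(\mu,\alpha)+kl\ge0$.

(i) For $\mu=k\omega_b$ the extremal vector is $\g_\n(0)$-invariant, so
$\mu$ occurs at $z=0$. A sum of $n$ elements of $P_k$ proportional to
$\omega_b$ is at most $n\lfloor k/n\rfloor\omega_b$. So $\mu$ does not occur
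in \eqref{eq:dec1}.

(ii) For $\mu=\omega_2$ the extremal vector lies in the module with
$\lambda=\omega_7$ and is $t^2\g[t]$-invariant. For this $\lambda$ all
weights in \eqref{eq:dec2} have square $3/2$, while
$(\omega_2,\omega_2)=7/2$.

(iii) Take $\lambda=0$. Let $N$ be the family of weight $\omega_4$
coinvariants over $\C[z_1,z_2,z_3]$, and suppose that it is free. By the
Frenkel--Kac construction, a weight space of $L_0$ is a cyclic
$U(t\h[t])$-module. So $N$ is a quotient of $\C[z]\otimes U(t\h[t])$. It is
therefore a connected graded ring, and it has no nontrivial idempotents.

At distinct points, by \eqref{eq:dec2}, the eigenvalues of $\h\otimes t$ on
$N_z$ are $\sum z_i\mu_i$. Here the $\mu_i$ are weights of $V_0$,
$V_{\omega_1}$ or $V_{\omega_6}$ with sum $\omega_4$. We have
$(\omega_4,\omega_4)=6$ and $(\mu_i,\omega_4)\le2$, so
$(\mu_i,\omega_4)=2$ for each $i$. There are six such weights,
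$\omega_4/3+\xi_j$ and $\omega_4/3+\eta_j$, $j=1,2,3$. The $\xi_j$ and the
$\eta_j$ are the weights of the vector representations of the two orthogonal
subsystems $\{\alpha_1,\alpha_3\}$ and $\{\alpha_5,\alpha_6\}$. A triple
with sum $\omega_4$ uses either all three $\xi_j$ or all three $\eta_j$, and
both kinds occur.

Since $N$ is torsion-free over $\C[z]$, its support in $\C^3\times\h^*$ is
the union of the corresponding twelve graphs. A graph of the first kind meets
one of the second kind only over the line $z_1=z_2=z_3$. Off this line, $N$
thus splits into two nonzero summands. The line has codimension two and $N$
is free, so the projector extends over $\C^3$. This gives a nontrivial
idempotent, a contradiction.
\end{proof}

\section{Correlation functions and the level restriction}\label{sec:corr}

\subsection{}
In this section $W(z)$ is the module of Sec.~\ref{ss:KR}. We begin with an
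interpolation lemma.

\begin{Lemma}\label{lem:interp}
Let $R$ be a commutative $\mathbb Q$-algebra and $\varepsilon\in R$. Suppose
that in $G(c)\in R[c]$ the coefficient of $c^j$ is divisible by
$\varepsilon^j$ for all $j$. If $G$ vanishes at $N$ distinct integers, then
all its coefficients are divisible by $\varepsilon^N$.
\end{Lemma}
\begin{proof}
Modulo $\varepsilon^N$ the degree of $G$ is less than $N$. The Vandermonde
determinant of the $N$ integers is invertible.
\end{proof}

Call a configuration \emph{restricted} if its strings of colour $a$ have
length at most $\tau_ak$, for all $a$.

\begin{Prop}\label{prop:vac}
For every $z$ we have
$\dim L_0[W(z)]=\sum_{\nu\ \mathrm{restricted}}M_\nu(1)$. The graded
character of $L_0[W(0)]$ is $\sum_{\nu\ \mathrm{restricted}}M_\nu(q)$.
\end{Prop}
\begin{proof}
Let $\MM$ be the universal right vacuum module of level $k$, with generator
$\ell$. As a $\g[t]$-module it is $\C\otimes_{U(\g)}U(\g[t])$. So the dual of
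$\MM[W(z)]$ is the space $\cF$ of $\g$-invariant functionals on $W(z)$. An
element $\varphi\in\cF$ defines a functional $\psi$ on $\MM$ by
$\psi(\ell X)=\varphi(Xv)$, $X\in U(\g[t])$. The dual of $L_0[W(z)]$ is the
subspace $\cF'\subset\cF$ on which $\psi$ factors through $L_0$. If there are
no configurations then $\cF=0$, so assume there are.

\emph{Step 1: poles.} Give each string $\sigma$ of a configuration $\nu$ a
variable $y_\sigma$. Let $a$ and $r$ denote the colour and length of
$\sigma$, and put
$$\Phi_\nu=\psi\Bigl(\ell\prod_\sigma f_a(y_\sigma)^r\Bigr).$$
The currents have three properties.
\begin{enumerate}
\item[(a)] $\ell f_a(y)^r\in y^{-2r}\MM[[y^{-1}]]$.
\item[(b)] $P_{a,r}(y)\,\psi(\xi f_a(y)^r)$ is a polynomial for every
$\xi\in\MM$.
\item[(c)] Currents of one colour commute. For $a\ne b$ the commutator
$[f_a(y)^r,f_b(y')^s]$ is annihilated by $(y-y')^{-B_{a,r;\,b,s}}$.
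\end{enumerate}
Property (a) holds because $\g[t^{-1}]$ annihilates $\ell$. For (b), expand
$(f_a^-+f_a^+)^r$. Each $\xi f_a^-(y)^{r-i}$ is a polynomial in $y$, and
\eqref{eq:KR} applies to $f_a^+(y)^i$.

For (c), work in the affine vertex algebra. The Serre relation
$(\operatorname{ad}f_a)^{1-C_{ab}}f_b=0$ shows that $f_b\otimes t^j$
annihilates the state $(f_a\otimes t^{-1})^r\mathbf1$ for $j\ge-C_{ab}$. So
$f_b(y')$ and $f_a(y)^r$ are local of order $-C_{ab}$. Then $f_b(y')^s$ and
$f_a(y)^r$ are local of order $-C_{ab}s$. By symmetry they are also local of
order $-C_{ba}r$.

Multiply $\Phi_\nu$ by all the $P_{a,r}(y_\sigma)$ and by the factors in (c).
The result does not depend on the order of the currents. Moving a given
current to the left end bounds the powers of its variable from above, by (a).
Moving it to the right end shows that they are nonnegative, by (b). So the
result is a polynomial. Hence $\Phi_\nu$ is the expansion of a rational
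function whose denominator is the product just described, and
$\Phi_\nu=O(y_\sigma^{-2r})$ at infinity.

Let $\Phi$ be the function for the configuration in which all strings have
length one. It determines $\varphi$, because $W(z)=U(\n_-[t])v$. It is
symmetric in the variables of each colour and has no poles where two of them
meet. Every $\Phi_\nu$ is the restriction of $\Phi$ to a diagonal.

\emph{Step 2: zeros.} Order the configurations totally, refining the
dominance order in each colour, so that the restricted ones come first. This
is possible because a configuration dominated by a restricted one is
restricted. Let $\cF_\nu\subset\cF$ consist of the $\varphi$ with
$\Phi_{\nu'}=0$ for all $\nu'>\nu$. The quotient of $\cF_\nu$ by the
preceding term embeds in the rational functions via
$\varphi\mapsto\Phi_\nu$.

Take $\varphi\in\cF_\nu$ and two strings of the same colour, with lengths
$r\ge s$ and variables $y,y'$. The numerator of $\Phi$ is a polynomial in the
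power sums of the $r+s$ variables that form these strings. Set $c$ of them
equal to $y'$ and the others equal to $y$, and specialize the other strings
as in $\nu$. The power sums become $(r+s)y^l+c(y'^{\,l}-y^l)$. So we get a
polynomial in $c$ as in Lemma~\ref{lem:interp}, with $\varepsilon=y-y'$.

This polynomial vanishes for $0\le c<s$ and for $r<c\le r+s$, since these
values give configurations dominating $\nu$. Therefore $\Phi_\nu$ vanishes to
order at least $2s$ at $y=y'$. Together with Step 1 this gives
\begin{equation}\label{eq:form}
\Phi_\nu=G(y)\,
\frac{\prod_{\sigma<\sigma'}(y_\sigma-y_{\sigma'})^{B_{\sigma;\sigma'}}}
{\prod_\sigma P_{a,r}(y_\sigma)} .
\end{equation}
Here $G$ is a polynomial, symmetric in the variables of strings with the same
colour and length. The estimate $O(y_\sigma^{-2r})$ says exactly that
$\deg_{y_\sigma}G\le p_{a,r}$.

The space of such $G$ has dimension $M_\nu(1)$. To see this, we must check
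that $p_{a,r}\ge0$ for all $r$ once this holds for the lengths present in
$\nu$. The function $r\mapsto p_{a,r}$ vanishes at $r=0$ and for large $r$.
It is concave between consecutive lengths present in colour $a$, and also
before the first and after the last of them. The claim follows.

\emph{Step 3: the level.} By Lemma~\ref{lem:flatW} and
Theorem~\ref{thm:known}(ii), $\dim\cF=\sum_\nu M_\nu(1)$. So every $G$
allowed in \eqref{eq:form} occurs.

Let $\nu_0$ be the last restricted configuration. We claim that
$\cF'=\cF_{\nu_0}$. The inclusion $\cF'\subset\cF_{\nu_0}$ follows from
$f_a(y)^{\tau_ak+1}=0$ on $L_0$. Conversely, let $\varphi\in\cF_{\nu_0}$ and
let $\alpha_a$ be a long simple root. Then
$$\psi\bigl(\ell f_a(y)^{k+1}f_{b_1}(x_1)\cdots f_{b_j}(x_j)\bigr)=0$$
for all $b_1,\dots,b_j$. Indeed, either the weight is wrong or the
configuration is not restricted. The leading coefficient in $y$ gives
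$\varphi((f_a\otimes t)^{k+1}W(z))=0$. The kernel of $\MM\to L_0$ is
$\ell(f_a\otimes t)^{k+1}U(\g[t])$, since $\alpha_a$ is conjugate to
$\theta$. So $\varphi\in\cF'$. This proves the dimension formula.

Finally let $z=0$ and let $\varphi$ have degree $d$. Then $\Phi_\nu$ is
homogeneous of degree $-d-\sum\beta_a$. In \eqref{eq:form} we have
$\sum_{\sigma<\sigma'}B_{\sigma;\sigma'}=B(\nu)-\sum\beta_a$. Hence
$$d=B(\nu)+\sum_{a,r}m_{a,r}p_{a,r}-\deg G.$$
The $q$-binomial coefficients are palindromic, so $\nu$ contributes
$M_\nu(q)$.
\end{proof}

\subsection{}
An auxiliary point extends the statement about dimensions to all modules.

\begin{Prop}\label{prop:all}
For every $\lambda\in P_k$ the dimension of $L_\lambda[W(z)]$ is independent
of $z$.
\end{Prop}
\begin{proof}
For distinct points this dimension is the coefficient of $[\lambda]$ in
$\prod[W_j]$. By semicontinuity the element $\Delta=[W(0)]-\prod[W_j]$ has
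nonnegative coefficients, and it suffices to prove $\Delta=0$.

Take a second list, made of pairs $(a,1)$, whose total weight is the dual
weight $\lambda^*$. Its module $W'(0)$ maps onto the evaluation module
$V_{\lambda^*}$. So $[\lambda^*]$ occurs in $[W'(0)]$. Place the second list
at the point $1$. Place the first list either at $0$ or at distinct points
different from $1$. By Proposition~\ref{prop:vac} the vacuum coinvariants of
the joint list have the same dimension in both cases. By
Lemma~\ref{lem:flatW} and Theorem~\ref{thm:fact}, the coefficient of $[0]$ in
$\Delta\cdot[W'(0)]$ is then zero. Thus $[\lambda]$ does not occur in
$\Delta$.
\end{proof}

\section{Combinatorics of the Drinfeld polynomials}\label{sec:comb}

\subsection{}
Fix $n\ge1$ and $m\ge0$. Let $S_m^n$ be the set of
$\bu=(u_1,\dots,u_n)\in\Z_{\ge0}^n$ with $\sum u_i=m$. For $u_i>u_j$ put
$d_{ij}=u_i-u_j$ if $i>j$, and $d_{ij}=u_i-u_j-1$ if $i<j$. Define
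$$\Gamma_\bu=\prod_{u_i>u_j}(z_i-z_j)^{d_{ij}},\qquad d(\bu)=\deg\Gamma_\bu .$$
Put $N_l=\#\{i:u_i\ge l\}$, so that $N_0=n$. Summing over the rearrangements
$\bu'$ of $\bu$ and counting inversions gives
\begin{equation}\label{eq:orbit}
\sum_{\bu'}q^{d(\bu')}
=q^{\sum_{l\ge1}N_{l+1}(n-N_l)}\prod_{l\ge0}\qbin{N_l}{N_{l+1}}.
\end{equation}

\begin{Lemma}\label{lem:count}
For every $R\ge1$ we have
\begin{gather}
\sum_{\bu\in S_m^n}q^{d(\bu)}=\qbin{n+m-1}{m},\label{eq:id1}\\
\sum_{\bu\in S_m^n}q^{d(\bu)}\Bigl[\sum_i\min(u_i,R)\Bigr]_q
=\sum_{j=1}^{R}q^{n(j-1)}\,[n]_q\qbin{n+m-j-1}{m-j}.\label{eq:id2}
\end{gather}
\end{Lemma}
\begin{proof}
It is enough to take $q$ a prime power. Let $\mathfrak o=\mathbb F_q[[t]]$
and $\Lambda_0=\mathfrak o^n$. The right side of \eqref{eq:orbit} is the
number of sublattices $\Lambda\subset\Lambda_0$ with
$\Lambda_0/\Lambda\cong\bigoplus\mathfrak o/t^{u_i}$. The right side of
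\eqref{eq:id1} is the number of all sublattices of colength $m$ (see
\cite[Chs.~II and V]{Mac}). This gives \eqref{eq:id1}.

For \eqref{eq:id2}, count pairs $(\Lambda,\phi)$. Here $\Lambda$ has colength
$m$, and $\phi$ is a nonzero $\mathbb F_q$-linear functional on $\Lambda_0$,
taken up to a scalar, that vanishes on $\Lambda+t^R\Lambda_0$. Choosing
$\Lambda$ first gives the left side.

Now choose $\phi$ first, and let $j\le R$ be minimal with
$\phi(t^j\Lambda_0)=0$. For given $j$ there are $q^{n(j-1)}[n]_q$ choices.
The largest sublattice contained in $\ker\phi$ has colength $j$, and
$\Lambda$ is any sublattice of colength $m-j$ in it. This gives the right
side.
\end{proof}

\subsection{}
Let $Z=\C[z_1,\dots,z_n]$ and $H(t)=\prod(t-z_i)$. Define
$$A=A(m)=Z[w_1,\dots,w_m]^{S_m}\Big/
\Bigl(\sum_jH(w_j)w_j^l,\ l\ge0\Bigr),\qquad \pi(t)=\prod_j(t-w_j).$$
All variables have degree one. The relations say that the Laurent series
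$H\pi'/\pi$ in $t^{-1}$ is a polynomial. So $A$ is the coordinate ring of the
monic polynomials $\pi$ of degree $m$ that divide $H\pi'$.

Every polynomial symmetric in $w_2,\dots,w_m$ is a polynomial in $w_1$ with
symmetric coefficients. By averaging over $S_m$ it follows that
$A=\bigl(Z[w]/(H(w_1),\dots,H(w_m))\bigr)^{S_m}$. Hence $A$ is free over $Z$,
and its graded rank is \eqref{eq:id1}.

Each $\bu\in S^n_m$ gives a homomorphism $A\to Z$, $\gamma\mapsto\gamma(\bu)$,
which sends $\pi$ to $\prod(t-z_i)^{u_i}$. At distinct points these
homomorphisms are distinct. Their number is the rank of $A$. So together they
embed $A$ in $\bigoplus_\bu Z$.

Fix real numbers $0<\epsilon_1<\dots<\epsilon_n<1$. Order $S_m^n$ totally so
that $E(\bu)=\sum(u_i^2+\epsilon_iu_i)$ is nondecreasing.

\begin{Lemma}\label{lem:basis}
The ring $A$ has a $Z$-basis of homogeneous elements $\gamma_\bu$ such that
$\gamma_\bu(\bu)=\Gamma_\bu$ and $\gamma_\bu(\bu')=0$ for $\bu'<\bu$.
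\end{Lemma}
\begin{proof}
Suppose that $\gamma\in A$ vanishes at all $\bu'<\bu$, and let $u_i>u_j$.
Move $c$ units from $u_i$ to $u_j$. This changes $E$ by
$c\,(2c-2u_i+2u_j+\epsilon_j-\epsilon_i)$, which is negative for
$1\le c\le d_{ij}$. It changes the $l$-th power sum of the $w$'s by
$c(z_j^l-z_i^l)$. Write $\gamma$ as a polynomial in the power sums and apply
Lemma~\ref{lem:interp}. We find that $(z_i-z_j)^{d_{ij}}$ divides
$\gamma(\bu)$.

So the successive quotients of the filtration of $A$ by vanishing conditions
embed in the ideals $\Gamma_\bu Z$. By \eqref{eq:id1} the Hilbert series
agree. Hence all these embeddings are onto.
\end{proof}

Let $A_{>\bu}$ be the ideal spanned by the $\gamma_{\bu'}$ with $\bu'>\bu$.
Then
\begin{equation}\label{eq:eigen}
(\gamma-\gamma(\bu))\,\gamma_\bu\in A_{>\bu}\qquad(\gamma\in A).
\end{equation}

At distinct points, the greatest common divisor of $\prod(x-z_i)^{u_i}$ and
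$H(x)^R$ is
$$g_{\bu,R}(x)=\prod_i(x-z_i)^{\min(u_i,R)}.$$
On the diagonals $g_{\bu,R}$ need not lie in the ideal generated by these two
polynomials. The next statement says that the factor $\gamma_\bu$ repairs
this.

\begin{Prop}\label{prop:gcd}
For all $\bu$ and $R\ge1$, in the ring $A[x]$ we have
$$g_{\bu,R}(x)\,\gamma_\bu\in\bigl(\pi(x),H(x)^R\bigr)+A_{>\bu}[x].$$
\end{Prop}
\begin{proof}
We bound the Hilbert series of $Q=A[x]/(\pi(x),H(x)^R)$ from both sides.

The polynomial $\pi$ divides $H\pi'$. Differentiating and multiplying by $H$,
we see by induction that $\pi$ divides $H^i\pi^{(i)}$ for all $i$. So for
$1\le j\le R$ the cyclic module $H(x)^{j-1}Q/H(x)^jQ$ is a quotient of the
ring
$$A[x]\big/\bigl(H(x),\pi(x),\pi'(x),\dots,\pi^{(j-1)}(x)\bigr),$$
shifted in degree by $n(j-1)$. This ring is zero if $j>m$. Otherwise we have
$\pi(t)=(t-x)^j\pi_1(t)$ in it, and
$$\frac{H\pi_1'}{\pi_1}=\frac{H\pi'}{\pi}-j\,\frac{H(t)}{t-x}$$
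is a polynomial in $t$. Thus the ring is a quotient of $A(m-j)[x]/(H(x))$. It
follows that the Hilbert series of $Q$ is at most $(1-q)^{-n}$ times the
right side of \eqref{eq:id2}, coefficient by coefficient.

Now filter $Q$ by the ideals $Q_{\ge\bu}=\sum_{\bu'\ge\bu}\gamma_{\bu'}Q$.
Evaluation at $\bu$ defines a map $Q\to Z[x]/(g_{\bu,R})$. It induces a
surjection
$$Q_{\ge\bu}/Q_{>\bu}\longrightarrow\Gamma_\bu\cdot Z[x]/(g_{\bu,R}).$$
The target is free over $Z$, of graded rank
$q^{d(\bu)}[\deg g_{\bu,R}]_q$. So the Hilbert series of $Q$ is at least
$(1-q)^{-n}$ times the left side of \eqref{eq:id2}.

The two bounds coincide, so all these surjections are bijective. The element
$g_{\bu,R}\gamma_\bu$ maps to zero, and hence it lies in $Q_{>\bu}$.
\end{proof}

\section{Dimension and character formulas for the coinvariants}
\label{sec:main}

\subsection{}
In this subsection $s_a^+=0$ for all $a$, and $Z=\C[z_{a,i}]$. For a dominant
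weight $\mu=\sum\mu_a\omega_a$, let $\cU(\mu)$ be the $\g\otimes Z[t]$-module
generated by $v$ with relations
$$\n_+[t]v=0,\qquad hv=\mu(h)v\quad(h\in\h),\qquad f_a^{\mu_a+1}v=0,$$
$$(h_a\otimes H_aZ[t])v=0,\qquad (f_a\otimes H_a^{s_a}Z[t])v=0.$$
A functional of weight $\mu$ on $L_\lambda$ that is annihilated by the $e_a$
vanishes unless $\mu$ is dominant, and it is annihilated by $f_a^{\mu_a+1}$.
Therefore
\begin{equation}\label{eq:weights}
L_\lambda[\fa(z)]=\bigoplus_\mu L_\lambda[\cU(\mu)_z].
\end{equation}

Consider the collections $\bU=(\bu_a)_{a\in I}$ with
$\bu_a=(u_{a,i})\in S_{\mu_a}^{n_a}$. If $n_a=0$, only $\mu_a=0$ occurs and
$\bu_a$ is empty. Order the collections lexicographically and put
$d(\bU)=\sum d(\bu_a)$.

Let $W(\bU;z)$ be the module of Sec.~\ref{ss:KR} for the following list. At
each point $z_{a,i}$ place the $s_a$ pairs
$$\bigl(a,\lfloor(u_{a,i}+j)/s_a\rfloor\bigr),\qquad 0\le j<s_a .$$
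Their lengths add up to $u_{a,i}$ and differ by at most one. So for this list
\begin{equation}\label{eq:P}
P_{a,r}=g_{\bu_a,\,s_ar}.
\end{equation}

\begin{Prop}\label{prop:filt}
The module $\cU(\mu)$ has a graded filtration indexed by the collections
$\bU$. The successive quotient with index $\bU$ is a quotient of the family
$W(\bU;z)$, shifted in degree by $d(\bU)$.
\end{Prop}
\begin{proof}
For $c\in U(\h\otimes Z[t])$ the vector $cv$ satisfies the same relations as
$v$. So $Xv\mapsto Xcv$ is an endomorphism of $\cU(\mu)$.

Recall the structure of the $sl_2[t]$-module generated by a vector $v$ with
$e[t]v=0$, $hv=mv$ and $f^{m+1}v=0$. It is the space of symmetric tensors in
$\C^2[w_1]\otimes\dots\otimes\C^2[w_m]$ \cite{CP,FL2}. The endomorphism given
by $h\otimes t^l$ is multiplication by $\sum w_j^l$. Also
$$f^+(x)^rv=r!\sum_{|J|=r}\ \prod_{j\in J}\frac{f^{(j)}}{x-w_j}\;v,$$
where $f^{(j)}$ acts on the $j$-th factor. Hence $\pi(x)f^+(x)^rv$ is a
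polynomial in $x$.

Apply this to each simple root. The endomorphisms of $\cU(\mu)$ factor
through $\mathbf A=\bigotimes_aA_a$, where $A_a$ is the ring $A(\mu_a)$ for
the polynomial $H_a$. Let $\xi_{a,r}$ be the class of $f_a^+(x)^rv$ in the
$\mathbf A[x]$-module $\cU(\mu)((x^{-1}))/\cU(\mu)[x]$. It is annihilated by
$\pi_a(x)$.

It is also annihilated by $H_a(x)^{s_ar}$. Indeed, the coefficients of the
negative powers of $x$ in $H_a(x)^{s_a}f_a^+(x)$ lie in
$f_a\otimes H_a^{s_a}Z[t]$. They annihilate $v$ and commute with $f_a^+(x)$.

Put $\gamma_\bU=\prod_a\gamma_{\bu_a}$, and filter $\cU(\mu)$ by the
submodules $\sum_{\bU'\ge\bU}\gamma_{\bU'}\cU(\mu)$. The successive quotient
with index $\bU$ is generated by $\gamma_\bU v$, which has degree $d(\bU)$.
We check \eqref{eq:KR} for this vector. It is annihilated by $\n_+[t]$. By
\eqref{eq:eigen}, $\h[t]$ acts on it as required.

Finally, take Proposition~\ref{prop:gcd} for $A_a$ with $R=s_ar$, multiply by
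$\prod_{b\ne a}\gamma_{\bu_b}$, and apply the result to $\xi_{a,r}$. By
\eqref{eq:P} we obtain
$$P_{a,r}(x)\,\gamma_\bU\,\xi_{a,r}\in
\sum_{\bU'>\bU}\gamma_{\bU'}\mathbf A[x]\,\xi_{a,r}.$$
This is the last relation in \eqref{eq:KR}.
\end{proof}

Specializing $z$ and taking coinvariants are right exact operations. So for
every $z$ we get the main inequality
\begin{equation}\label{eq:ineq}
\dim L_\lambda[\cU(\mu)_z]\le\sum_\bU\dim L_\lambda[W(\bU;z)].
\end{equation}

\subsection{}
We can now prove the main results. Filter $L_\lambda[\fa(z)]$ by the images
of the subspaces of $L_\lambda$ of bounded energy.

\begin{Thm}\label{thm:dim}
Let $\g$ be any simple Lie algebra, $k\ge1$ and $\lambda\in P_k$. Let
$s_a^\pm\ge0$ with $s_a^++s_a^-\ge1$. Then the spaces $L_\lambda[\fa(z)]$ form
a vector bundle over the space $\prod_a\C^{n_a}$ of all configurations. Its
rank is the coefficient of $[\lambda]$ in $\prod_a[\fa_a]^{n_a}$. For every
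$z$, the associated graded space of $L_\lambda[\fa(z)]$ is isomorphic to
$L_\lambda[\fa(0)]$.
\end{Thm}
\begin{proof}
To prove that the dimension is constant we may assume $s_a^+=0$, by
Lemma~\ref{lem:flow}. The right side of \eqref{eq:ineq} is independent of
$z$, by Proposition~\ref{prop:all}.

The generator of each $W(\bU;z)$ satisfies the relations of $\cU(\mu)_z$,
since $P_{a,1}$ divides $H_a^{s_a}$. At distinct points $\h[t]$ acts on these
generators by distinct characters. So the map
$\cU(\mu)_z\to\bigoplus_\bU W(\bU;z)$ is onto, and \eqref{eq:ineq} is an
equality there. By semicontinuity it is an equality everywhere. Now
\eqref{eq:weights} shows that the dimension is constant, and \eqref{eq:ver}
gives its value.

For the last statement, note that the leading terms of elements of $\fa(z)$
span $\fa(0)$. So the associated graded space is a quotient of
$L_\lambda[\fa(0)]$. The two spaces have the same dimension.
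\end{proof}

Thus the Hilbert polynomial at any $z$ is the character at $z=0$. We record
the energy by $q$ and the weight by $e^\mu$. The sums below run over
collections $N$ of integers
$$n_a=N_{a,0}\ge N_{a,1}\ge N_{a,2}\ge\dots\ge0\qquad(a\in I),$$
almost all zero. For such a collection put
$$\mu(N)=\sum_a\sum_{l\ge1}N_{a,l}\,\omega_a,\qquad
D_N(q)=\prod_aq^{\sum_{l\ge1}N_{a,l+1}(n_a-N_{a,l})}
\prod_{l\ge0}\qbin{N_{a,l}}{N_{a,l+1}}.$$
Let $W(N)=W(\bU;0)$ for any $\bU$ with $\#\{i:u_{a,i}\ge l\}=N_{a,l}$.

\begin{Thm}\label{thm:char}
Let $s_a^+=0$ and $s_a^-=s_a$ for all $a$.

{\rm(i)} For every $\lambda\in P_k$,
$$\ch L_\lambda[\fa(0)]=\sum_Ne^{\mu(N)}\,D_N(q)\,\ch L_\lambda[W(N)].$$

{\rm(ii)} For the vacuum module,
$$\ch L_0[\fa(0)]=\sum_N\sum_{m}e^{\mu(N)}\,q^{B(m)}\,D_N(q)
\prod_{a}\prod_{r\ge1}\qbin{p_{a,r}+m_{a,r}}{m_{a,r}}.$$
The inner sum is over integers $m_{a,r}\ge0$ such that $m_{a,r}=0$ for
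$r>\tau_ak$ and $\sum_{a,r}r\,m_{a,r}\alpha_a=\mu(N)$. The quadratic form
$B(m)$ is given by \eqref{eq:B}, and
$$p_{a,r}=N_{a,1}+\dots+N_{a,s_ar}-\sum_{b,s}B_{a,r;\,b,s}\,m_{b,s}.$$
\end{Thm}
\begin{proof}
By Proposition~\ref{prop:filt}, the graded character of
$L_\lambda[\cU(\mu)_0]$ is at most
$\sum_\bU q^{d(\bU)}\ch L_\lambda[W(\bU;0)]$, coefficient by coefficient. The
two sides agree at $q=1$, so they are equal. Grouping the terms by
\eqref{eq:orbit} gives (i). For (ii) apply Proposition~\ref{prop:vac}. By
\eqref{eq:P} we have
$\rho_{a,r}=\sum_i\min(u_{a,i},s_ar)=N_{a,1}+\dots+N_{a,s_ar}$.
\end{proof}

\begin{Example}
Let $\g$ be simply laced and $k=1$. All strings have length one, and
$p_{a,1}\ge0$ forces $N_{a,l}=0$ for $l>s_a$. The formula becomes
$$\ch L_0[\fa(0)]=\sum_\mu e^\mu q^{(\mu,\mu)/2}\prod_aS_{n_a,s_a}(\mu_a),$$
where $\mu$ runs over the dominant elements of the root lattice and
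$$S_{n,s}(u)=\sum_{N_1+\dots+N_s=u}q^{\sum_{l=1}^{s-1}N_{l+1}(n-N_l)}
\qbin n{N_1}\qbin{N_1}{N_2}\cdots\qbin{N_{s-1}}{N_s}.$$
These are $q$-supernomial coefficients of \cite{SW}. For $sl_2$ and
$s\le 2$ this is a case of the supernomial formula of \cite{FLT}. For $E_8$
the dimension is $\prod_a(s_a+1)^{n_a}$ at every configuration.
\end{Example}

Finally, let $\Lambda$ be a positive definite even lattice with basis
$\beta_1,\dots,\beta_l$. Let $L$ be the restricted dual of an irreducible
module over its vertex algebra. Choose $s_a\ge1$ and polynomials $H_a$ as
before. Define $L[z]$ as the quotient of $L$ by the coefficients of the
negative powers of $x$ in
$$\xi\,V(\beta_a,x),\qquad H_a(x)\,\xi\,\beta_a(x),\qquad
H_a(x)^{s_a}\,\xi\,V(-\beta_a,x)\qquad(\xi\in L).$$
Here $V(\beta,x)$ are the vertex operators and $\beta_a(x)$ the Heisenberg
currents.

\begin{Cor}\label{cor:lattice}
The dimension of $L[z]$ is independent of $z$.
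\end{Cor}
\begin{proof}
The weight $y$ part of $L$ is a free module of rank one over the polynomial
ring in the modes $\beta_a(j)$, $j\ge1$. The negative modes act on $L[x]$
through an invertible factor of the vertex operator, which does not change
the span of the relations. Put
$$\pi_a=x^{(\beta_a,y)}\exp\Bigl(-\sum_{j\ge1}\beta_a(j)x^{-j}/j\Bigr).$$
The weight $y$ part of $L[z]$ is then the quotient of the polynomial ring by
the conditions that $\pi_a$, $H_a\pi_a'/\pi_a$ and $H_a^{s_a}/\pi_a$ be
polynomials. It is a tensor product over $a$, and each factor depends only on
$H_a$, $s_a$ and $(\beta_a,y)$. The same computation for the root lattice of
$sl_2$ identifies each factor with a weight space of $L_\lambda[\fa(z)]$ for
$sl_2$ at level one. Its dimension is constant by Theorem~\ref{thm:dim} and
semicontinuity.
\end{proof}

\end{document}
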